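# Multiplicity obstructions and matrix powering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gesmundo, Ikenmeyer and Panova set up geometric complexity theory without padding, by comparing the $m\times m$ permanent with the trace of the $m$th power of an $n\times n$ matrix. They showed that orbit occurrence obstructions do not exist for $n\ge m+2\ge12$. We prove that orbit *multiplicity* obstructions do not exist for $n\ge Cm$, where $C$ is an absolute constant. This is optimal up to the value of $C$: such obstructions exist for $m\le n\le \frac{2}{\sqrt3}(m-9)$. For large $m$ we also exclude orbit occurrence obstructions at $n=m+1$, and we show that they exist at $n=m$ for infinitely many $m$.

## 1. Statement of the result

Write $\mathrm{per}_m$ for the $m\times m$ permanent, and put $\mathrm{Pow}^m_n=\operatorname{tr}(X^m)$ for an $n\times n$ matrix $X$ of variables. We prove that there is an absolute constant $C$ such that, for all $m\ge3$, all $n\ge Cm$ and every irreducible type $\lambda$,

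$$\operatorname{mult}_\lambda\mathbb C[\overline{\mathrm{GL}_{n^2}\mathrm{per}_m}]\ \le\ \operatorname{mult}_\lambda\mathbb C[\mathrm{GL}_{n^2}\mathrm{Pow}^m_n].$$

No constant below $2/\sqrt3$ has this property. See Theorems 2.2 and 2.3.

## 2. Introduction

We work over $\mathbb C$. For a form $f$ of degree $m$, let $\mathrm{pc}(f)$ be the least size of a matrix $A$ of linear forms with $f=\operatorname{tr}(A^m)$. Valiant's determinant versus permanent conjecture is equivalent to superpolynomial growth of $\mathrm{pc}(\mathrm{per}_m)$, see [GIP]. Counting variables gives $\mathrm{pc}(\mathrm{per}_m)\ge m$. We determine, up to a constant factor, the best lower bound that the multiplicities of the orbit of $\mathrm{Pow}_n^m$ can prove.

### Preliminaries and occurrence obstructions

We identify partitions with Young diagrams. We write $\ell(\lambda)$ for the number of rows, $\bar\lambda=(\lambda_2,\lambda_3,\dots)$, and $k\times w$ for the rectangle with $k$ rows and $w$ columns. Let $\mathbb S_\lambda$ be the Schur functor, and put

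$$\Phi_r(\lambda)=\dim\mathbb S_\lambda\mathbb C^r,\qquad h_r(t)=\Phi_r((t))=\tbinom{r+t-1}{t}.$$

As usual, we dualize so that types in coordinate rings of orbit closures are partitions. Logarithms are natural.

Let $f$ be a form of degree $m$ in $N$ variables. For $\lambda\vdash dm$, let $q_\lambda=q_\lambda(f)$ be the multiplicity of $\lambda$ in $\mathbb C[\overline{\mathrm{GL}_Nf}]_d$. It is unchanged when unused variables are added, and it vanishes for $\ell(\lambda)>N$ [BLMW].

Let $\mathrm{sm}(\lambda,n)$ be the dimension of the subspace of $\mathbb S_\lambda(\mathbb C^{n\times n})$ fixed by conjugation and transposition. By [GIP, Thm. 2.10 and Sec. 4], for $n,m\ge3$ and $\lambda\vdash dm$ this is the multiplicity of $\lambda$ in $\mathbb C[\mathrm{GL}_{n^2}\mathrm{Pow}_n^m]$. It equals the sum $\sum_{\ell(\mu)\le n}\mathrm{sk}(\lambda,\mu)$ of symmetric Kronecker coefficients, so it is nondecreasing in $n$.

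Put $V=\mathbb C^N$. Let $\mathcal R_n$ be the ring of polynomials in $n\times n$ matrices $X_1,\dots,X_N$ that are invariant under simultaneous conjugation and simultaneous transposition. By the Cauchy formula, $\mathrm{sm}(\lambda,n)$ is the multiplicity of $\mathbb S_\lambda V$ in $\mathcal R_n$ whenever $\ell(\lambda)\le N$.

Let $n^2\ge N$. If $\mathrm{pc}(f)\le n$, then $q_\lambda\le\mathrm{sm}(\lambda,n)$ by Schur's lemma. We call $\lambda$ an *orbit multiplicity obstruction* if $q_\lambda>\mathrm{sm}(\lambda,n)$. It is an *orbit occurrence obstruction* if in addition $\mathrm{sm}(\lambda,n)=0$.

Obstructions of these kinds originate with Mulmuley and Sohoni [MS]. For the determinant and the padded permanent, Ikenmeyer and Panova [IP] ruled out vanishing Kronecker coefficients as obstructions beyond $n=3m^4$. Bürgisser, Ikenmeyer and Panova [BIP] ruled out all occurrence obstructions for $n\ge m^{25}$. The result closest to ours is the following.

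**2.1. Theorem** (Gesmundo, Ikenmeyer, Panova [GIP]). *For $m\ge10$ and $n\ge m+2$, there is no orbit occurrence obstruction for $\mathrm{per}_m$.*

This does not limit the use of multiplicities. Dörfler, Ikenmeyer and Panova [DIP] found varieties that multiplicities separate and occurrences do not. Ikenmeyer and Kandasamy [IK] constructed multiplicity obstructions from symmetry groups. Both papers concern power sums and products of linear forms.

### Multiplicity obstructions

**2.2. Theorem (Main Result).** *There are absolute constants $C,m_0$ with the following property. Let $m\ge m_0$, $N\ge m^2$ and $n\ge C\sqrt N$. Then for every form $f$ of degree $m$ in $N$ variables and every $\lambda\vdash dm$,*

$$q_\lambda(f)\le \mathrm{sm}(\lambda,n).$$

*For $f=\mathrm{per}_m$ the inequality holds for all $m\ge3$ and $n\ge Cm$.*

So these obstructions improve on counting variables by at most a constant factor. They do gain such a factor.

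**2.3. Theorem.** *If $m\le n\le\frac2{\sqrt3}(m-9)$, then $q_\lambda(\mathrm{per}_m)>\mathrm{sm}(\lambda,n)$ for some $\lambda$ with at most four rows.*

For $m\ge81$ this range includes $n=m+2$, where Theorem 2.1 applies. Thus orbit multiplicity obstructions are strictly stronger than orbit occurrence obstructions for the permanent itself. For the latter we find the best uniform threshold.

**2.4. Theorem.** *For all sufficiently large $m$ and all $n\ge m+1$, there is no orbit occurrence obstruction for $\mathrm{per}_m$. If $n=m\ge3$ and $m\equiv2,3\pmod4$, there is one.*

Theorems 2.3 and 2.4 are proved in Sections 6 and 7.

**2.5. Remark.** Like Theorem 2.1, our results concern the orbit of $\mathrm{Pow}_n^m$. We do not know whether a linear threshold holds for its closure. Our value of $C$ is large, and we do not determine the optimal one.

*Proof of Theorem 2.2.* We first dispose of small degrees and of very long first rows.

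**2.6. Lemma.** *Let $\lambda\vdash dm$ with $d\ge1$ and $q_\lambda>0$. Put $r=\min(d,N)$ and $s=|\bar\lambda|$.*

1. *$q_\lambda\le\Phi_r(\lambda)$. In particular $\ell(\lambda)\le r$ and $\lambda_1\ge m$.*
2. *$\ell(\bar\lambda)\le s/2$, and $q_\lambda$ is at most the multiplicity of the Specht module $[\bar\lambda]$ in the permutation module on the set partitions of $\{1,\dots,s\}$.*
3. *If $d\le n$, then $q_\lambda\le\mathrm{sm}(\lambda,n)$.*
4. *If $d>s$, then $\lambda-(m)$ is a partition, $q_\lambda\le q_{\lambda-(m)}$, and $\mathrm{sm}(\lambda-(m),n)\le\mathrm{sm}(\lambda,n)$.*

The proof is in Section 5. We will have $n\ge m$. By parts 3 and 4 and induction on $d$, it suffices to treat $\lambda$ with $q_\lambda>0$ and $m\le d\le s$. Call such $\lambda$ *reduced*. With $D=dm$, a reduced partition satisfies

$$m\le r\le s,\qquad mr\le D\le ms,\qquad \ell(\lambda)\le r,\qquad\ell(\bar\lambda)\le s/2.\tag{2.7}$$

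Give each box in column $j$ the *mass* $\omega_j=r/(r+j-1)$. Let $L(\gamma)$ be the total mass of a diagram $\gamma$, and put $L=L(\bar\lambda)$. We compare both multiplicities with $\Phi_r(\bar\lambda)$, up to factors exponential in $L$.

**2.8. Proposition.** *There is an absolute constant $C_1$ such that $q_\lambda\le\Phi_r(\bar\lambda)e^{C_1L}$ for every reduced $\lambda$.*

**2.9. Proposition.** *For every $C_1$ there are $C,m_0$ such that $\mathrm{sm}(\lambda,n)\ge\Phi_r(\bar\lambda)e^{C_1L}$ whenever $\lambda$ is reduced, $m\ge m_0$ and $n\ge C\sqrt N$.*

These are proved in Sections 5 and 3, respectively. Together they give the first assertion.

For the second, enlarge $C$ so that, for each $m<m_0$, the permanent is a sum of at most $Cm$ powers of linear forms. Diagonal matrices then show that $\mathrm{pc}(\mathrm{per}_m)\le Cm$ for these $m$. ∎

## 3. Multiplicities in the coordinate ring of the orbit

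We prove Proposition 2.9. Throughout, $\lambda$ is reduced, and **constants in $O(\cdot)$ are absolute**.

Among diagrams with $s$ boxes, a single row has the least mass. This and the usual binomial estimate give

$$L\ge r\log(1+s/r)\ge r\log2,\qquad \log h_r(t)\le r+r\log(1+t/r).\tag{3.1}$$

In particular $r=O(L)$ and $\log h_r(s)=O(L)$. Call $\lambda$ *heavy* if $L\ge\frac14r\log m$, and *light* otherwise. By (2.7) and (3.1),

$$\log h_r(D)=O(L)\ \text{ if $\lambda$ is heavy},\qquad s\le rm^{1/4}\le Dm^{-3/4}\ \text{ if $\lambda$ is light}.\tag{3.2}$$

Fix a constant $K\ge2$, to be chosen at the end. The notation $o(\cdot)$ refers to $m\to\infty$ with $K$ fixed, uniformly in $N$ and $\lambda$. Note that then $r\to\infty$.

Let $a$ be the least odd positive integer with $R:=\binom a2>Kr$, so that $a\le\sqrt{2Kr}+3$. Put $E=\mathbb C^a$ and

$$\mathrm{om}(\kappa)=\dim\big(\mathbb S_\kappa\Lambda^2E\big)^{\mathrm O(E)}.$$

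Let $P(\kappa)$ be the number of irreducible $\mathrm{GL}(E)$-summands of $\mathbb S_\kappa\Lambda^2E$, counted with multiplicity. A dimension count will show that $P$ is large. The next two facts, proved in Section 4, carry this bound over to $\mathrm{om}$ and then to $\mathrm{sm}$.

**3.3. Proposition.** *There is an absolute positive integer $c$ with the following property. Let $n\ge a+c\sqrt N$, and let $\kappa\subseteq\lambda$ have even size and satisfy $\kappa_1\le\lambda_1-c$. Then $\mathrm{sm}(\lambda,n)\ge\mathrm{om}(\kappa)$.*

**3.4. Proposition.** *Let $\kappa$ be a partition.*

1. *$P(\kappa)\le\mathrm{om}(2\kappa)$.*
2. *Let $k\ge2$ and $kw\ge2a$. There is a list of at most $a$ partitions $\nu\subseteq k\times w$, each of even size less than $a$, such that*
$$P(\kappa)\le\sum_\nu\sum_\pi c^\pi_{\kappa\nu}\,\mathrm{om}(\pi),$$
*where $c^\pi_{\kappa\nu}$ is the Littlewood–Richardson coefficient.*

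We now find a partition inside $\lambda$ to which these facts apply.

**3.5. Lemma.** *Let $m$ be large in terms of $K$, and let $n\ge a+c\sqrt N$. There is $\kappa\subseteq\lambda$ such that*

$$\mathrm{sm}(\lambda,n)\ge\frac{P(\kappa)}{a\,r^a},\qquad\kappa_1\ge\frac{\lambda_1}3,\qquad L(\bar\kappa)\ge\frac L{10},\qquad\Phi_r(\bar\kappa)\ge\Phi_r(\bar\lambda)e^{-O(L)}.$$

*Proof.* Define the *cost* of a deletion from a diagram inside $\bar\lambda$ to be the resulting decrease of $\log\Phi_r$. By the Pieri rules, deleting a row of length $t$ costs at most $\log h_r(t)$, a column of height $t$ at most $\log\binom rt$, and a corner at most $\log r$. Hence:

* Any one such deletion costs $O(L)$.
* Deleting a row, or one of the first $r$ columns, costs at most $2\log r$ times its mass.

The second statement follows from $\log\frac{r+j-1}j\le2\omega_j\log r$ for all $j$, and from $\omega_j\ge\frac12$ for $j\le r$.

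Let $\lambda^-$ be $\lambda$ without its last $c$ columns. Column masses are nonincreasing and $\lambda_1\ge m$. So the passage from $\bar\lambda$ to $\overline{\lambda^-}$ loses mass at most $cL/m=o(L)$, and it costs $O(L)$. Put $\sigma=(\lambda^-_4,\lambda^-_5,\dots)$.

*Case 1: $|\sigma|\le r/\log r$.* Take $\kappa=(\lfloor\lambda_1^-/2\rfloor,\lfloor\lambda_2^-/2\rfloor)$. Propositions 3.3 and 3.4(1) give $\mathrm{sm}(\lambda,n)\ge P(\kappa)$, and $\kappa_1\ge\lambda_1/3$ is clear. The second row of $\lambda^-$ has mass at least $(\frac12-o(1))L$, so $L(\bar\kappa)\ge(\frac14-o(1))L$. The last inequality holds because

$$\log\Phi_r(\overline{\lambda^-})\le2\log h_r(s)+|\sigma|\log r=O(L).$$

*Case 2: $|\sigma|>r/\log r$.* At most $u(1+\log u)$ boxes $(i,j)$ satisfy $ij\le u$. Apply this to a subdiagram of $\sigma$ with $\lceil r/\log r\rceil$ boxes. We obtain a box $(x,y)$ of $\lambda^-$ with

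$$x\ge4,\qquad y\le r,\qquad(x-3)y\ge\frac r{2\log^2r}.$$

Put $k=2+\lfloor(x-4)/\log r\rfloor$ and $w=1+\lfloor(y-1)/\log r\rfloor$. Then $kw\ge r/(4\log^4r)\ge2a$ for large $m$.

Delete rows $x-k+1,\dots,x$ and columns $y-w+1,\dots,y$ of $\lambda^-$, and close the gaps. The first two rows are not among those deleted. If the remaining size is odd, delete one more corner. Call the result $\kappa$. Then $\kappa_1\ge\lambda_1-c-w-1\ge\lambda_1/3$.

Suppose that $\nu\subseteq k\times w$ and $c^\pi_{\kappa\nu}>0$. The rows of $\pi/\kappa$ have at most $w$ boxes and its columns have at most $k$. Therefore

$$\pi_i\le\kappa_i+w\le\lambda^-_i\quad(i\le x),\qquad\pi_i\le\kappa_{i-k}\le\lambda_i^-\quad(i>x).$$

So $\pi\subseteq\lambda^-$. In particular $\ell(\pi)\le r$, and counting the ways to add boxes one at a time gives $\sum_\pi c^\pi_{\kappa\nu}\le r^{|\nu|}$. Propositions 3.3 and 3.4(2) now yield $P(\kappa)\le ar^a\,\mathrm{sm}(\lambda,n)$.

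In $\overline{\lambda^-}$, the last $k-2$ deleted rows have total mass at most $\frac{k-2}{x-1}L\le L/\log r$. The last $w-1$ deleted columns have total mass at most $\frac{w-1}yL\le L/\log r$. Deleting these rows and columns costs $O(L)$. So does deleting the other two rows, the other column and the corner. This proves the bound on $\Phi_r(\bar\kappa)$.

It remains to bound the mass. The first column of $\bar\lambda$ has mass $\ell=\ell(\bar\lambda)$. By (2.7) there are at least $\ell$ other boxes. The leftmost $\ell$ of them lie in the first $\ell+1\le r$ columns, so $L\ge\frac32\ell$. Thus no column has mass above $\frac23L$.

Closing gaps does not decrease mass. So mass at least $(\frac13-o(1))L$ remains after deleting all $w$ columns and the last $k-2$ rows. Each of the other two deleted rows has at most the mass of the second row, which stays. Hence $L(\bar\kappa)\ge(\frac19-o(1))L$. ∎

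**3.6. Lemma.** *Let $m$ be large in terms of $K$. If $\kappa\subseteq\lambda$ and $\kappa_1\ge\lambda_1/3$, then $P(\kappa)\ge\Phi_{R-1}(\bar\kappa)e^{-O(L)}$.*

*Proof.* We have $\bigoplus_\mu\mathbb S_\mu E\cong\mathrm{Sym}(E)\otimes\mathrm{Sym}(\Lambda^2E)$ [Mac, I.5]. So every irreducible summand of $\mathbb S_\kappa\Lambda^2E$ has dimension at most $(2D+1)^ah_R(|\kappa|)$. Since $D\le rs$, (3.1) gives $\log D\le2\log r+L/r$, and hence $(2D+1)^a=e^{o(L)}$. By Weyl's dimension formula,

$$P(\kappa)\ge e^{-o(L)}\frac{\Phi_R(\kappa)}{h_R(|\kappa|)}=\Phi_{R-1}(\bar\kappa)e^{-\Delta-o(L)},\qquad\Delta=\sum_{j=1}^{R-1}\log\frac{j+|\kappa|}{j+\kappa_1-\kappa_{j+1}}.$$

If $\lambda$ is light, each term of $\Delta$ is at most $2s/(\kappa_1-s)=O(m^{-3/4})$, by (3.2). Thus $\Delta=o(L)$.

If $\lambda$ is heavy, the terms with $j<r$ sum to at most $\log h_r(D)=O(L)$. For $j\ge r$ we have $\kappa_{j+1}=0$. Each box of $\bar\kappa$ has mass at least $r/(r+\kappa_1)$, so these terms sum to at most

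$$R\log\Big(1+\frac{|\bar\kappa|}{r+\kappa_1}\Big)\le R\log(1+L/r).$$

This is $o(L)$, because $R/r$ is bounded in terms of $K$ and $L/r\ge\frac14\log m$. ∎

*Proof of Proposition 2.9.* Take $\kappa$ from Lemma 3.5. The hook-content formula and the inequality $1+(K-1)\omega\ge K^\omega$ for $0\le\omega\le1$ give

$$\frac{\Phi_{R-1}(\bar\kappa)}{\Phi_r(\bar\kappa)}=\prod_{(i,j)\in\bar\kappa}\frac{R-1+j-i}{r+j-i}\ge\prod_{(i,j)\in\bar\kappa}\big(1+(K-1)\omega_j\big)\ge K^{L/10}.$$

Since $ar^a=e^{o(L)}$, Lemmas 3.5 and 3.6 show that, for $m$ large in terms of $K$,

$$\mathrm{sm}(\lambda,n)\ge\Phi_r(\bar\lambda)\,K^{L/10}e^{-C_2L},$$

where $C_2$ does not depend on $K$. Choose $K$ with $\frac1{10}\log K\ge C_1+C_2$, and then choose $m_0$. Since $r\le N$, we may take $C=\sqrt{2K}+3+c$. ∎

## 4. Orthogonal invariants in the Schur modules

We prove Propositions 3.3 and 3.4. The first needs two families of invariants that vanish on skew-symmetric matrices.

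For odd $j$, put

$$\theta_j(X_1,\dots,X_j)=\sum_{g\in\mathfrak S_j}\operatorname{sgn}(g)\operatorname{tr}(X_{g(1)}\cdots X_{g(j)}).$$

It is classical that the conjugation-invariant alternating forms on $\mathbb C^{b\times b}$ form the exterior algebra on $\theta_1,\theta_3,\dots,\theta_{2b-1}$, see [Kos]. A nonzero alternating $k$-form evaluated at $X_1,\dots,X_k$ is a highest weight vector of weight $1^k$. Transposition multiplies $\theta_j$ by $(-1)^{(j-1)/2}$.

Let $\mathcal A_n\subseteq\mathcal R_n$ be generated by the values of $\theta_5,\theta_9,\theta_{13},\dots$ at the matrices $X_i$. Let $\mathcal B_n\subseteq\mathcal R_n$ be generated by the coefficients of $\operatorname{tr}((\sum_i x_iX_i)^t)$ for odd $t$. Both algebras are $\mathrm{GL}(V)$-stable.

All these generators have odd degree and are invariant under transposition, so they vanish on skew-symmetric matrices. The generators of $\mathcal A_n$ also vanish on diagonal matrices.

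**4.1. Lemma.** *Let $b=2\lfloor\sqrt N\rfloor+31$. If all columns of $\xi$ have height between $44$ and $N$, then $\mathbb S_\xi V$ occurs in $\mathcal A_b$.*

*Proof.* We can multiply highest weight vectors, so it suffices to treat $\xi=1^k$. Let $t\ge1$ be maximal with $t\equiv k\pmod4$ and $2t^2+3t\le k$. It exists because $k\ge44$. Maximality gives

$$k<2t^2+19t+44\le2t^2+63t.$$

The sums of $t$ distinct elements of $\{5,9,\dots,4t+61\}$ run from $2t^2+3t$ to $2t^2+63t$ in steps of four. So $k$ is such a sum. Since $4t+61\le2b-1$, the corresponding wedge product of forms $\theta_j$ is nonzero. ∎

**4.2. Lemma.** *There is an absolute integer $c\ge134$ such that $\mathbb S_\nu V$ occurs in $\mathcal B_{101}$ whenever $\ell(\nu)\le\min(44,N)$ and $|\nu|\ge c$. This remains true after restriction to diagonal matrices.*

*Proof.* Choose $e\in\{100,101\}$ of the same parity as $|\nu|$. If $c$ is large, we can write $|\nu|=t_1+\dots+t_e$ with odd $t_1>\dots>t_e>0$, all within a bounded distance of $|\nu|/e$. Then $t_i\le|\nu|/44$, so $\nu$ dominates $(t_1,\dots,t_e)$. Hence $\mathbb S_\nu V$ occurs in $S^{t_1}V\otimes\dots\otimes S^{t_e}V$.

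Multiplying the traces of degrees $t_1,\dots,t_e$ maps this tensor product equivariantly into $\mathcal B_{101}$. Restrict to diagonal matrices, and take the part of degree $t_i$ in the $i$th diagonal position for every $i\le e$. All $e$ positions must be used and the $t_i$ are distinct, so the $i$th trace must use the $i$th position. The composite map is therefore injective. ∎

*Proof of Proposition 3.3.* We use the following fact twice. If $\zeta$ is the partition with the same column heights as a skew shape $\alpha/\beta$, then $c^\alpha_{\beta\zeta}>0$. Indeed, filling each column with $1,2,3,\dots$ gives a Littlewood–Richardson tableau.

Let $\zeta$ have the column heights of $\lambda/\kappa$. It has at least $c$ columns. Obtain $\xi$ from $\zeta$ by discarding the columns of height at most $44$ and shortening each other column by one box. Let $\nu$ have the column heights of $\zeta/\xi$. Then Lemmas 4.1 and 4.2 apply to $\xi$ and $\nu$, and

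$$\mathbb S_\lambda V\subseteq\mathbb S_\kappa V\otimes\mathbb S_\xi V\otimes\mathbb S_\nu V.\tag{4.3}$$

Restrict elements of $\mathcal R_n$ to block diagonal tuples $X_i=\operatorname{diag}(A_i,B_i,Y_i,0)$. Here $A_i$ is skew-symmetric of size $a$, $B_i$ is arbitrary of size $b$, and $Y_i$ is diagonal of size $101$. The blocks fit because $b+101\le c\sqrt N$. Then take the component of multidegree $(|\kappa|,|\xi|,|\nu|)$ in $(A,B,Y)$. This defines a $\mathrm{GL}(V)$-equivariant linear map $\psi$ on $\mathcal R_n$.

Let $F(A)$ be an $\mathrm O(E)$-invariant of degree $|\kappa|$. Orthogonal invariants of matrices are generated by traces of words in the matrices and their transposes [Pro]. So $F$ is a polynomial in traces of nonempty words in the $A_i$. Read this polynomial in the $X_i$ and average it with its image under transposition, obtaining $\tilde F\in\mathcal R_n$. Transposition sends $A_i$ to $-A_i$, and $|\kappa|$ is even. Hence $\tilde F$ restricts to $F$ when $B=Y=0$.

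Let $G\in\mathcal A_n$ and $H\in\mathcal B_n$ be homogeneous of degrees $|\xi|$ and $|\nu|$. On our tuples, $G$ depends only on $B$, and $H$ only on $B$ and $Y$. Thus $\tilde F$ must supply the entire degree in $A$, and then $H$ must supply the entire degree in $Y$. This gives

$$\psi(\tilde FGH)=F(A)\,G(B)\,H(Y).$$

The three factors involve disjoint variables. Therefore the image of $\psi$ contains

$$(\mathbb S_\kappa V)^{\oplus\mathrm{om}(\kappa)}\otimes\mathbb S_\xi V\otimes\mathbb S_\nu V.$$

By (4.3), $\mathbb S_\lambda V$ occurs at least $\mathrm{om}(\kappa)$ times in this image, and hence in $\mathcal R_n$. ∎

The next proof combines the semigroup property with conjugation of partitions. Similar combinations are used for Kronecker coefficients in [GIP, PP].

*Proof of Proposition 3.4.* Recall that $\mathbb S_\mu E$ has a nonzero $\mathrm O(E)$-invariant if $\ell(\mu)\le a$ and all parts of $\mu$ are even. Also, $\Lambda^jE$ is an irreducible self-dual $\mathrm O(E)$-module. See [GW] for both facts.

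(1) Let $p(\kappa,\mu)$ be the multiplicity of $\mathbb S_\mu E$ in $\mathbb S_\kappa\Lambda^2E$. Multiplying by one joint highest weight vector in the domain $\mathrm{Sym}(\mathbb C^{\ell(\kappa)}\otimes\Lambda^2E)$ gives $p(2\kappa,2\mu)\ge p(\kappa,\mu)$. Now sum over $\mu$.

(2) Suppose that $\ell(\mu)\le a$ and that $\mu$ has $j$ odd parts. Adding a box to each odd row gives an even partition. By the Pieri rule, $\mathbb S_\mu E\otimes\Lambda^jE$ has an invariant. Equivalently, $\Lambda^jE\subseteq\mathbb S_\mu E$ as $\mathrm O(E)$-modules. If $|\mu|$ is even, then $j$ is even, and $j<a$ because $a$ is odd. Hence

$$P(\kappa)\le\sum_{j<a,\ j\text{ even}}\dim\big(\mathbb S_\kappa\Lambda^2E\otimes\Lambda^jE\big)^{\mathrm O(E)}.$$

By the Littlewood–Richardson rule, it suffices to find for each such $j$ a partition $\nu\subseteq k\times w$, of even size at most $j$, with $\Lambda^jE\subseteq\mathbb S_\nu\Lambda^2E$.

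For $j=0$ take $\nu=\emptyset$. Otherwise write $j=\sum_i(t_i+1)$, with at most $w$ summands and odd positive $t_i<k$. This is possible because $k\ge2$ and $kw\ge2a$. If $\sum_it_i$ is odd, increase $t_1$ by one. Let $\nu$ have column heights $t_i$.

The vector $e_1^2\wedge e_1e_2\wedge\dots\wedge e_1e_t$ shows that $(t+1,1^{t-1})$ occurs in $\Lambda^tS^2$. By the semigroup property, $\sum_i(t_i+1,1^{t_i-1})$ occurs in $\mathbb S_\nu S^2$. The constituents of $\mathbb S_\nu\Lambda^2$ are the conjugates of those of $\mathbb S_\nu S^2$ [Mac, I.8]. So $\mathbb S_\nu\Lambda^2$ contains the partition $\mu$ formed by all rows of the hooks $(t_i,1^{t_i})$. This $\mu$ has at most $j+1\le a$ rows and exactly $j$ odd parts. Thus $\Lambda^jE\subseteq\mathbb S_\mu E\subseteq\mathbb S_\nu\Lambda^2E$. ∎

## 5. Upper bounds from plethysm coefficients

Lemma 2.6 consists of known arguments. For power sums and the lifting of highest weight vectors see [BIP], and for stable plethysm see [Bri, Man]. We include the short proofs.

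*Proof of Lemma 2.6.* The degree $d$ part of $\mathbb C[\overline{\mathrm{GL}_Nf}]$ is a quotient of $S^dS^mV$. Let $z$ denote the coefficient of $x_1^m$, a highest weight vector of weight $(m)$.

(1) The plethysm embeds in $(S^mV)^{\otimes d}\subseteq\mathrm{Sym}(V\otimes\mathbb C^d)$. Pullback along $g\mapsto f\circ g$ embeds the coordinate ring of the orbit closure in $\mathrm{Sym}(V\otimes\mathbb C^N)$. Apply the Cauchy formula to both embeddings.

(2) Write $V=\mathbb C\oplus V'$. A highest weight vector of $S^dS^mV$ is determined by its values on forms with $z=1$. It is invariant under the substitutions $x_1\mapsto x_1+\sum_{i>1}u_ix_i$. These can remove all terms $x_1^{m-1}x_i$ with $i>1$ from such a form.

So $q_\lambda$ is at most the multiplicity of $\mathbb S_{\bar\lambda}V'$ in $\mathrm{Sym}(\bigoplus_{j\ge2}S^jV')$. In degree $s$ at most $s/2$ symmetric powers are multiplied, which gives $\ell(\bar\lambda)\le s/2$. Allowing $j=1$ as well gives the Schur–Weyl dual of the permutation module on set partitions.

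(3) By polarization, a nonzero polynomial of degree $d$ on the space of forms cannot vanish on all sums of $d$ powers of linear forms. For $d\le n$, diagonal matrices produce all these sums. So pullback along $(X_i)\mapsto\operatorname{tr}((\sum_ix_iX_i)^m)$ embeds $S^dS^mV$ in $\mathcal R_n$.

(4) A monomial of weight $\lambda$ has at most $s$ factors other than $z$. So every highest weight vector of weight $\lambda$ in $S^dS^mV$ is $z$ times one of weight $\lambda-(m)$. For the last inequality, multiply by $\operatorname{tr}(X_1)^m$ in $\mathcal R_n$. ∎

*Proof of Proposition 2.8.* If $\lambda$ is heavy, then $q_\lambda\le\Phi_r(\lambda)\le h_r(D)\Phi_r(\bar\lambda)$, and (3.2) finishes the proof.

Let $\lambda$ be light. Write $\bar\lambda=(\alpha_1,\dots,\alpha_k\mid\beta_1,\dots,\beta_k)$ in Frobenius coordinates. Let $\rho$ list the numbers $\alpha_i+1$ and the nonzero $\beta_i$. Put

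$$\Pi=\prod_i(1+\rho_i/r),\qquad W=\prod_i(1+r/\rho_i)^{\rho_i}.$$

We have $k\le r$, so all boxes in the first $k$ columns have mass at least $\frac12$. Moreover, the box $(i,i+t)$ has mass at least $\frac12r/(r+t)$. Using $r\log(1+u/r)\le\sum_{t=0}^{u-1}r/(r+t)$, we get

$$k^2\le2L,\qquad\sum_i\beta_i\le2L,\qquad r\log\Pi\le2L.\tag{5.1}$$

Since $\lambda$ is light, it follows that $\Pi^2\le m\le r=O(L)$.

*First we show that $q_\lambda\le We^{O(L)}$.* Build $\bar\lambda$ by adding the horizontal and vertical parts of its diagonal hooks in turn. By the Pieri rules, the restriction of $[\bar\lambda]$ to the Young subgroup $\mathfrak S_\rho$ contains a one-dimensional representation. By Lemma 2.6(2), $q_\lambda$ is therefore at most the number of $\mathfrak S_\rho$-orbits on set partitions.

This number is the coefficient of $x^\rho$ in $\prod_{v}(1-x^v)^{-1}$, where $v$ runs over the nonzero vectors of nonnegative integers. Evaluate at $x_i=\rho_i/(r+\rho_i)$. Then $x^{-\rho}=W$, $\sum_vx^v\le\Pi$ and $(1-x^v)^{-1}\le\Pi$. Thus

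$$q_\lambda\le W\exp\Big(\sum_{v}\frac{x^v}{1-x^v}\Big)\le We^{\Pi^2}\le We^{O(L)}.$$

*Now we show that $\Phi_r(\bar\lambda)\ge We^{-O(L)}$.* In Frobenius coordinates the hook-content formula reads

$$\Phi_r(\bar\lambda)=\prod_{i=1}^kr\binom{r+\alpha_i}{\alpha_i}\binom{r-1}{\beta_i}\cdot\frac{\prod_{i<j}(\alpha_i-\alpha_j)(\beta_i-\beta_j)}{\prod_{i,j}(\alpha_i+\beta_j+1)}.$$

For $u\ge1$, and for $1\le u\le r-1$ respectively, we have

$$r\binom{r+u-1}{u-1}=\frac{ru}{r+u}\binom{r+u}u\ge\frac12\Big(1+\frac ru\Big)^u,\qquad\binom{r-1}u\ge3^{-u}\Big(1+\frac ru\Big)^u.$$

By (5.1), the first product is at least $We^{-O(L)}$.

The numerator of the fraction is at least $\prod_{i<k}(i!)^2\ge k^{k^2}e^{-O(k^2)}$. For the denominator use $\alpha_i+\beta_j+1\le k(1+\frac{\alpha_i+1}k)(1+\frac{\beta_j}k)$. It is at most

$$k^{k^2}\prod_i(1+\rho_i/k)^k\le k^{k^2}\Pi^r.$$

By (5.1), the fraction is at least $e^{-O(L)}$. ∎

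## 6. Permanents in four variables

We prove Theorem 2.3 by comparing the growth of two Hilbert functions. Let $Z$ be the Zariski closure of the set of forms $\mathrm{per}(A)$, where $A$ is an $m\times m$ matrix of linear forms on $\mathbb C^4$.

**6.1. Proposition.** *For $m\ge10$ we have $\dim Z\ge4(m-8)(m-9)$.*

*Proof.* We bound the rank of the differential of $A\mapsto\mathrm{per}(A)$ at

$$A=\operatorname{diag}(l_1,\dots,l_m)+\varepsilon B.$$

Here $B=(b_{ij})$ has zero diagonal, and the $l_i$ and the remaining $b_{ij}$ are generic linear forms. Let $M_{ij}$ be the permanent of $A$ without row $i$ and column $j$. The image $T$ of the differential is spanned by the products $uM_{ij}$ with $u$ linear.

For a set $S$ of three indices, let $p_S\ne0$ be a common zero of the forms $l_i$ with $i\in S$. Define a functional on forms of degree $m$ by

$$\mathrm{ev}_S(F)=\frac{F(p_S)}{\varepsilon^3\prod_{h\notin S}l_h(p_S)}.$$

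For $i\ne j$ we describe two kinds of elements of $T$, together with the limits of their values as $\varepsilon\to0$.

*First kind.* Take $\varepsilon uM_{ij}$. If $\{i,j\}\not\subseteq S$, then at $p_S$ the submatrix defining $M_{ij}$ has three rows or three columns divisible by $\varepsilon$. So the limit is zero. If $S=\{i,j,k\}$, the lowest order terms use the diagonal entries outside $S$, and the limit is $(u\,b_{jk}b_{ki})(p_S)$.

*Second kind.* Let $A^{ij}$ be $A$ with row $j$ replaced by row $i$. Expansion along row $j$ shows that

$$Q_{ij}=\tfrac12\mathrm{per}(A^{ij})-l_iM_{ji}\in T.$$

The two entries $l_i$ of $A^{ij}$ lie in the same column, and each contributes $l_iM_{ji}$ to its permanent. Hence $2Q_{ij}$ is the permanent of $A^{ij}$ with both these entries set to zero. At $p_S$, the rows of this matrix indexed by $S\cup\{i,j\}$ are divisible by $\varepsilon$. So the limit is zero unless $S=\{i,j,k\}$, in which case it is

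$$\tfrac12\mathrm{per}\begin{pmatrix}0&b_{ij}&b_{ik}\\0&b_{ij}&b_{ik}\\b_{ki}&b_{kj}&0\end{pmatrix}(p_S)=(b_{ij}b_{ik}b_{ki})(p_S).$$

The same construction with columns gives $Q'_{ij}\in T$, with limit $(b_{ji}b_{ik}b_{ki})(p_S)$.

To each pair $8<i<j$ attach the eight elements

$$Q_{ij},\quad Q'_{ij},\quad Q_{ji},\quad Q'_{ji},\quad\varepsilon uM_{ij},\quad\varepsilon uM_{ji}\qquad(u\in\{b_{ij},b_{ji}\}).$$

Apply the functionals $\mathrm{ev}_S$ for all $S=\{i,j,k\}$ with $k\le8<i<j$. The resulting square matrix tends to a block diagonal matrix, with one $8\times8$ block for each pair. Up to the order of its entries, row $k$ of the block of $\{i,j\}$ is

$$(b_{ij},b_{ji})\otimes(b_{ik},b_{jk})\otimes(b_{ki},b_{kj})\quad\text{evaluated at }p_{\{i,j,k\}}.$$

Fix $i$ and $j$. The forms $b_{ij},b_{ji}$ are coordinates on the plane $l_i=l_j=0$. Varying $l_k,b_{ik},b_{jk},b_{ki},b_{kj}$ makes row $k$ a general decomposable tensor, independently for $k=1,\dots,8$. Decomposable tensors span $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$, so the block is generically invertible.

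A generic choice makes all blocks invertible at once. For small $\varepsilon\ne0$ we conclude that $\dim T\ge8\binom{m-8}2$. ∎

*Proof of Theorem 2.3.* A highest weight vector with at most four rows depends only on the restriction of a form to the first four variables. Thus $\mathbb S_\lambda\mathbb C^4$ has multiplicity $q_\lambda(\mathrm{per}_m)$ in $\mathbb C[Z]$.

Suppose that $q_\lambda\le\mathrm{sm}(\lambda,n)$ whenever $\ell(\lambda)\le4$. Then $\dim\mathbb C[Z]_d$ is at most the dimension of the space of degree $dm$ conjugation invariants of four $n\times n$ matrices. The ring of these invariants is finitely generated of Krull dimension $4n^2-(n^2-1)=3n^2+1$. Letting $d\to\infty$ gives

$$\dim Z\le3n^2+1\le4(m-9)^2+1.$$

The hypothesis forces $m\ge10$, so this contradicts Proposition 6.1. ∎

## 7. The threshold for occurrence

We prove Theorem 2.4. The first half follows the decomposition into columns from [GIP, Sec. 3]. The sign rule used below is the counterpart for the forms $\theta_j$ of [GIP, Thm. 3.3].

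Say that a partition *has sign* $+$ or $-$ if it is the weight of a nonzero conjugation-invariant highest weight vector on tuples of $n\times n$ matrices, on which transposition acts by that sign. A partition can have both signs. Signs multiply when partitions are added, and sign $+$ means that $\mathrm{sm}$ is positive.

**7.1. Lemma.** *Let $n\ge12$.*

1. *If $k\le14$ and $k\ne2$, then $1^k$ has a sign.*
2. *If $15\le k\le n^2-16$, then $1^k$ has both signs.*
3. *If $15\le k\le n^2-18$, then $1^k+1^2$ has a sign.*

*Proof.* If $k$ is a sum of $t$ distinct odd numbers below $2n$, the corresponding wedge product of forms $\theta_j$ gives $1^k$ the sign $(-1)^{(k-t)/2}$. Such a sum exists exactly when $k\equiv t\pmod2$ and $t^2\le k\le n^2-(n-t)^2$. Taking $t\in\{1,2\}$ proves (1).

For (2), let $t$ be maximal with $t\equiv k\pmod2$ and $t^2\le k$. Then $3\le t<n$ and $k\le(t+2)^2-2$. Both $t$ and $t-2$ are admissible provided that $k\le n^2-(n-t+2)^2$. For $t\ge n-2$ this follows from $k\le n^2-16$. For $3\le t\le n-3$, convexity gives

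$$(t+2)^2-2+(n-t+2)^2\le n^2-2n+24\le n^2.$$

For (3), write $k+2$ as a sum of distinct odd numbers below $2n$. Let $\mu$ be the self-conjugate partition with these diagonal hook lengths, so that $\ell(\mu)\le n$. The space of conjugation invariants of type $\pi$ has dimension $\sum_{\ell(\eta)\le n}g(\pi,\eta,\eta)$, where $g$ is the Kronecker coefficient [GIP, Sec. 4]. So it suffices to show that $g(1^k+1^2,\mu,\mu)=g((k,2),\mu,\mu)$ is positive.

Let $\mu$ have $e$ corners and $\delta$ removable dominoes. The branching rule gives

$$g((k,2),\mu,\mu)=\dim\operatorname{End}_{\mathfrak S_k\times\mathfrak S_2}[\mu]-\dim\operatorname{End}_{\mathfrak S_{k+1}}[\mu]=e(e-1)+\delta-e.$$

This is positive for $e\ge3$. If $e=2$, then $\delta\ge1$ because $\mu\ne(2,1)$. If $e=1$, then $\mu$ is a square and $\delta=2$. ∎

*Proof of Theorem 2.4.* Put $N=m^2$. Let $m>2c$, with $c$ from Lemma 4.2, and let $n\ge m+1$. Suppose that $\lambda\ne\emptyset$ and $q_\lambda>0$. By Lemma 2.6(1), $\lambda$ has at least $m$ columns, all of height at most $m^2\le n^2-18$. Let $\alpha$ consist of the columns of height at most $14$, and call the other columns long.

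If $|\alpha|\ge c$, then $\alpha$ has sign $+$ by Lemma 4.2. Every long column has sign $+$, and therefore so does $\lambda$.

Otherwise there are fewer than $c$ short columns and more than $c$ long ones. Pair each column of height two with its own long column. By Lemma 7.1, every pair and every unpaired column has a sign. Some long column is unpaired, and we choose its sign so that the product of all signs is $+$. This proves the first assertion.

Now let $n=m\ge3$ with $m\equiv2,3\pmod4$. Consider $\lambda=N\times e+(t)$ with $e$ odd. Then

$$\mathbb S_\lambda(\mathbb C^{m\times m})={\det}^e\otimes S^t(\mathbb C^{m\times m}).$$

On $\mathbb C^{m\times m}$, conjugations have determinant $1$ and transposition has determinant $(-1)^{\binom m2}=-1$. Every conjugation invariant of a single matrix is fixed by transposition. Hence $\mathrm{sm}(\lambda,m)=0$. It remains to find such a $\lambda$ with $q_\lambda>0$.

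By Marcus and May [MM], the stabilizer of $\mathrm{per}_m$ is generated by two subgroups. One consists of the maps $X\mapsto AXB$ with $A,B$ diagonal and $\det(AB)=1$. The other is the finite group $\Gamma$ generated by row permutations, column permutations and transposition.

Let $u$ be a magic square with entries $1,\dots,m^2$, and let $t$ be their sum. The first subgroup acts with determinant $1$, and it fixes every monomial in the $\Gamma$-orbit of $X^u$. These monomials are distinct for distinct elements of $\Gamma$. So $\sum_{g\in\Gamma}\det(g)\,gX^u$ is nonzero and transforms by $\det$ under the stabilizer, where $\det$ takes only the values $\pm1$. By the algebraic Peter–Weyl theorem, $1^N+(t)$ occurs in $\mathbb C[\mathrm{GL}_N\mathrm{per}_m]$.

Bürgisser and Ikenmeyer [BI, Secs. 2–3] show that this ring is the localization of $\mathbb C[\overline{\mathrm{GL}_N\mathrm{per}_m}]$ at a homogeneous $\mathrm{SL}_N$-invariant. Multiply a highest weight vector of weight $1^N+(t)$ by a large even power of that invariant. The product is regular on the orbit closure, and its weight is $N\times e+(t)$ with $e$ odd. ∎
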